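# Cabling is locally a Dehn twist: a short proof of the Hanselman–Watson cabling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanselman and Watson proved that cabling acts on the immersed curve of a knot by an explicit map of the plane. We give a short proof, including local systems and the lift to the plane. Between two consecutive vertical lattice lines, a line of rational slope crosses the same grid edges as a line of integer slope. We show that this reduces cabling to a single Dehn twist. No new bordered invariant is computed and no holomorphic curve is counted.

## 1. Introduction

For a knot $K\subset S^3$, let $\tilde\gamma(K)\subset\mathbb R^2\setminus\mathbb Z^2$ be the lift to the plane of its immersed multicurve with local systems, as defined by Hanselman, Rasmussen and Watson [HRW1, HRW2]. The longitude and meridian are $\lambda=(1,0)$ and $\mu=(0,1)$. The multicurve is invariant under translation by $\lambda$. Its height is normalized so that it is symmetric under the half-turn about $(0,\frac12)$.

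Let $p\ge1$ and $q$ be coprime. Slide each point of $\mathbb Z^2$ leftward along a line of slope $q/p$ until its $x$-coordinate first lies in $p\mathbb Z$. Extend this to a homeomorphism $\boldsymbol g_{p,q}$ of the plane that translates each line of slope $q/p$ along itself. Any two such extensions are isotopic relative to $\mathbb Z^2$. Let $\boldsymbol f_{p,q}$ be $\boldsymbol g_{p,q}$ followed by
$$(x,y)\longmapsto\Big(\frac xp,\ py+\frac{(p-1)(q-1)}2\Big).$$

**Theorem** (Hanselman–Watson [HW2, Theorem 1]). *For every knot $K\subset S^3$, the multicurves $\tilde\gamma(K_{p,q})$ and $\boldsymbol f_{p,q}(\tilde\gamma(K))$ agree up to homotopy and isomorphism of local systems.*

**Previous proofs.** I know of two.

1. The original proof writes the cable exterior as the union of the exterior of $K$, a solid torus, and $Y=(\text{pair of pants})\times S^1$. It uses Hanselman's holomorphic-curve computation of the trimodule of $Y$ [Han, Theorem 1]. It then needs a case-by-case calculation of tensor products with that trimodule [HW1, Proposition 6.4], repeated for local systems [HW2, §1].
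2. Chen and Hanselman [CH], extending work of Chen [Che], develop Heegaard Floer theory for diagrams with an immersed curve and prove new pairing theorems for it. They deduce the theorem, and its extension to 1-bridge braids.

The knot Floer complexes of cables can also be computed from the link surgery formula [CZZ].

**What is new.** We keep the decomposition and the final change of coordinates from [HW2], but we never compute the trimodule. Instead we prove that it is *local*: the part of the output in a vertical strip depends on the solid torus only through the part of its curve in that strip. This is read off from a Heegaard diagram with eight regions. In each strip we may therefore replace the solid torus by one of integer slope. That filling of $Y$ is $T^2\times I$, which acts as the identity or as a Dehn twist.

We quote only the foundational results (Q1)–(Q3) below, and no result about cables, satellites or the merge operation.

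## 2. Background

We work over $\mathbb F_2$. The torus algebra has idempotents $\iota_0,\iota_1$ and chords $\rho_1,\rho_2,\rho_3,\rho_{12},\rho_{23},\rho_{123}$.

### Type D structures in the plane

Give the vertical edges of the unit grid the idempotent $\iota_0$ and the horizontal edges the idempotent $\iota_1$. Write $e(j,m)$ for the edge from $(j,m)$ to $(j,m+1)$. In each square, the chords join the sides as follows:
$$\text{right}\xrightarrow{\rho_1}\text{bottom}\xrightarrow{\rho_2}\text{left}\xrightarrow{\rho_3}\text{top}.$$
Two consecutive chords have nonzero product exactly when they lie in the same square. The chords move midpoints of edges by
$$d(\rho_1)=(-\tfrac12,-\tfrac12),\qquad d(\rho_2)=(-\tfrac12,\tfrac12),\qquad d(\rho_3)=(\tfrac12,\tfrac12).$$

The *column* of an edge is $\lfloor x\rfloor$, evaluated at its midpoint. The chord $\rho_1$ lowers the column by one, while $\rho_2$ and $\rho_3$ keep the column and increase the height. Hence:

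> (∗) Only finitely many paths of chords join two given edges, and no nonempty path is closed.

A *planar structure* is a type D structure whose generators are placed on edges, so that an arrow labelled by a chord follows that chord and an idempotent arrow stays on its edge. Morphisms must obey the same rule. We call a generator vertical or horizontal according to its edge.

A multicurve $\gamma$ with local systems gives a planar structure $N(\gamma)$. Homotope $\gamma$ so that it never leaves a square through the side by which it entered. Each crossing with an edge contributes the fibre of the local system there. Each segment in a square contributes the corresponding chord, tensored with parallel transport.

### Lifting bordered invariants

In a bordered diagram with torus boundary components, we consider only generators occupying one $\alpha$-arc at each boundary. The others play no role once all boundaries but one are filled.

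Suppose a domain covers $\rho_1,\rho_2,\rho_3$ at some boundary with multiplicities $n_1,n_2,n_3$. Its *displacement* there is $\sum n_id(\rho_i)$. If it runs from idempotent $\iota_\epsilon$ to $\iota_{\epsilon'}$, then $n_1-n_2+n_3=\epsilon'-\epsilon$. It follows that:

> (∗∗) A domain changes the column by $-n_1$. A periodic domain has $n_2=n_1+n_3$ and displacement $(-n_1,n_3)$.

In all our diagrams, any two generators are joined by a domain, and a periodic domain is determined by its displacements. This is standard for knot exteriors, solid tori and mapping cylinders, and we check it for $Y$ in §4.

Give one generator a *position*, meaning an edge of the correct idempotent for each boundary component. Moving along domains gives every generator a set of positions, which is a coset of the displacements of periodic domains. The *lift* of the bordered invariant has a copy of each generator at each of its positions. It records the spin$^c$ component of the bordered grading, and is well defined up to translation.

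### Quoted results

**(Q1) Invariance and pairing** ([LOT1, LOT2]; see [Han, §2] for several boundary components). Up to graded homotopy equivalence, the invariant of an arced diagram depends only on the bordered manifold and its framed arcs. Gluing a type A boundary to a type D boundary corresponds to the box tensor product, which is defined whenever the type A factor has finitely many nonzero operations.

These equivalences are graded, so they lift. A domain in a glued diagram consists of domains in the pieces with matching displacements. So the lift of a tensor product is the tensor product of the lifts, where we pair generators on the same edge.

**(Q2) Immersed curves** [HRW1, HRW2]. Let $M$ be a knot exterior in $S^3$, with any boundary parametrization. Its lifted multicurve $\gamma$ is characterized, up to homotopy and isomorphism of local systems, by a $\lambda$-equivariant homotopy equivalence between $N(\gamma)$ and the lift of $\widehat{CFD}(M)$.

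The plane is identified with $H_1(\partial M;\mathbb R)$ so that the displacement of a periodic domain is its boundary class. In this plane, $\gamma$ is independent of the parametrization up to translation. It is symmetric under a half-turn, so the overall sign of the identification does not matter. For a solid torus, $\gamma$ is a straight line parallel to the boundary of a meridian disc.

**(Q3) Two mapping cylinders** [LOT2, Theorem 4 and §10.2]. The identity mapping class has the identity DA bimodule $\mathbf I$. The Dehn twist $\tau(x,y)=(x,y-x)$ has a DA bimodule $\mathbf T$ with generators $\mathbf p,\mathbf q,\mathbf r$. Their (output, input) idempotents are $(\iota_0,\iota_0)$, $(\iota_1,\iota_1)$, $(\iota_1,\iota_0)$, and the operations are
$$\begin{array}{lll}
(\mathbf p;\rho_1)\mapsto\rho_1\mathbf q,&(\mathbf p;\rho_{123})\mapsto\rho_{123}\mathbf q,&(\mathbf q;\rho_{23})\mapsto\rho_{23}\mathbf q,\\
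(\mathbf p;\rho_{12})\mapsto\rho_{123}\mathbf r,&(\mathbf q;\rho_2)\mapsto\rho_{23}\mathbf r,&\mathbf r\mapsto\rho_2\mathbf p,\\
(\mathbf p;\rho_3,\rho_2)\mapsto\rho_3\mathbf r,\quad&(\mathbf p;\rho_3,\rho_{23})\mapsto\rho_3\mathbf q,\quad&(\mathbf r;\rho_3)\mapsto\mathbf q.
\end{array}$$
We lift $\mathbf T$ so that $\mathbf p$ has positions $(e(j,m-j),e(j,m))$.

From now on all invariants are lifted. We write $\gamma$ for the multicurve of $K$, in coordinates where $\lambda$ is not vertical.

## 3. Working one strip at a time

Let $S_j=[j,j+1]\times\mathbb R$. For a planar structure $Z$, let $Z|_{S_j}$ consist of the generators on edges contained in $S_j$ and all arrows between them.

The idempotent arrows make the generators on each edge into a chain complex. Suppose the vertical generators of $Z$ and $Z'$ have been identified. Call a homomorphism $Z\to Z'$ a *rigid equivalence* if its idempotent part is the identity on every vertical edge and a quasi-isomorphism on every horizontal edge. Rigid equivalences are closed under composition.

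Suppose a rigid equivalence is equivariant under a translation, with finitely many orbits of generators. Then it is an equivariant homotopy equivalence. Indeed, its mapping cone is finitely generated modulo the translation, and cancelling idempotent arrows removes every generator.

**Lemma 1.** *A rigid equivalence $Z\to Z'$ restricts to one on each strip. Conversely, any family of rigid equivalences $Z|_{S_j}\to Z'|_{S_j}$, $j\in\mathbb Z$, assembles into a rigid equivalence $Z\to Z'$.*

*Proof.* The equations defining type D structures and homomorphisms are sums over two-step paths $e\to e'\to e''$ with nonzero product. In such a path, either $e'\in\{e,e''\}$, or the three edges are distinct sides of one square. So the path lies in some strip, and it lies in every strip that contains $e$ and $e''$. The equations therefore hold if and only if they hold in each strip.

Adjacent strips share only the edges of one vertical line. No chord joins two of these edges, and on each of them both maps are the identity. So the maps agree on overlaps. ∎

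The action of $\mathbf T$ on curves is known [HW1, HRW1]. We check it here because we need the rigid form.

**Lemma 2.** *There is a rigid equivalence $\mathbf T\boxtimes N(\gamma)\to N(\tau\gamma)$, where $\mathbf p\otimes u$ is identified with $\tau(u)$.*

*Proof.* By Lemma 1 we may work in one strip. No input sequence of $\mathbf T$ passes through a vertical generator, so we may treat each arc of $\gamma$ in the strip separately. A local system is trivial along an arc, so it suffices to treat rank one.

Write $u$ for an end on the left side of the strip and $v$ for an end on the right. An arc is either $v\xrightarrow{\rho_{12}}u$, or a chain $t_1\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}t_k$ with $k\ge1$ and two ends attached. Its lower end is $u\xrightarrow{\rho_3}t_1$ or $v\xrightarrow{\rho_{123}}t_1$. Its upper end is $t_k\xrightarrow{\rho_2}u$ or $v\xrightarrow{\rho_1}t_k$.

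The first row of operations in (Q3) copies the chain and its ends on the right. Ends on the left change as follows.

- The arc $v\xrightarrow{\rho_{12}}u$ becomes $\mathbf pv\xrightarrow{\rho_{123}}\mathbf ru\xrightarrow{\rho_2}\mathbf pu$.
- An upper end $t_k\xrightarrow{\rho_2}u$ becomes $\mathbf qt_k\xrightarrow{\rho_{23}}\mathbf ru\xrightarrow{\rho_2}\mathbf pu$, so the chain gains a term at the top.
- A lower end $u\xrightarrow{\rho_3}t_1$ gives $\mathbf pu\xleftarrow{\rho_2}\mathbf ru\xrightarrow{\iota_1}\mathbf qt_1$, together with a $\rho_3$ arrow from $\mathbf pu$ to the second term of the new chain, if there is one. Cancel the idempotent arrow. If there is a second term, this just deletes the first. Otherwise the arc was $u\xrightarrow{\rho_3}t_1\xleftarrow{\rho_1}v$, and we get $\mathbf pv\xrightarrow{\rho_{12}}\mathbf pu$.

In each case the left ends rise by one unit relative to the right ends, which is the effect of $\tau$. The cancellations are the identity on vertical edges. ∎

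## 4. A diagram for the pair of pants times a circle

Take a disc with outer boundary $\beta_0$ and three holes with boundaries $b_0,b_2,b_1$, from left to right. Draw five arcs in it as shown.

```
+---------+-----------------------------+--------+
|         |                             |        |
|      f0 |            z                | f1     |
|         |             +------+        |        |
|         |             |  C   |        |        | β0
|       (b0)----β1----(b2)-----+--β2--(b1)       |
|                              |                 |
|             A             f2 |       B         |
+------------------------------+-----------------+
```

The arc $\beta_1$ joins $b_0$ to $b_2$, the arc $\beta_2$ joins $b_2$ to $b_1$, and $f_i$ joins $b_i$ to $\beta_0$. The only crossing of two arcs is between $f_2$ and $\beta_2$.

Double this sheet along its whole boundary. We get a closed surface $\Sigma$ of genus three, in which each arc becomes a circle with the same name. Remove a small disc around each point $b_i\cap f_i$, creating boundary $i$. Take the $b_i$ and $f_i$ as $\alpha$-arcs and $\beta_0,\beta_1,\beta_2$ as $\beta$-circles. The regions are $z,A,B,C$ and their mirror images $w,A',B',C'$. The region $z$ touches all three boundaries and carries the basepoint arcs.

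Boundary 0 will be of type D (the output), and boundaries 1 and 2 of type A (the inputs). The region $z$ lies to the right of $f_0$, but to the left of $f_1$ and $f_2$, as these leave their holes. So for one orientation of $\Sigma$, the regions at $(\rho_1,\rho_2,\rho_3)$ on boundaries $0,1,2$ are respectively
$$(w,A',A),\qquad(w,B',B),\qquad(w,C',C).\tag{1}$$
A generator is vertical at the output if it occupies $f_0$, and vertical at input $i$ if it occupies $b_i$.

To identify the manifold, write the sheet as $\Pi\setminus\Delta$, where $\Pi$ is a pair of pants and $\Delta$ is a disc bounded by $\beta_0$. The sheet is a regular neighbourhood of $\partial\Pi\cup\Theta$, where $\Theta\subset z$ is a tripod joining the holes. For an interval $I\subset S^1$, the set
$$H=(\Pi\times I)\cup(\Delta\times S^1)\ \subset\ Y=\Pi\times S^1$$
is a handlebody with boundary $\Sigma$, in which the $\beta$-circles bound a complete set of discs. Push $H$ off $\partial Y$. Its complement is then a regular neighbourhood of $\partial Y\cup(\Theta\times\mathrm{pt})$, across which $b_i$ is parallel to a boundary circle of $\Pi\times\mathrm{pt}$ and $f_i$ is parallel to a fibre.

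So the diagram represents $Y$, with fibres vertical in all three planes. The basepoints are joined by a tripod in $\Pi\times\mathrm{pt}$, framed by the fibre direction.

Let $\mathbf Y$ be the DAA trimodule of this diagram. Any two generators are joined by a domain, because the $b_i$ and $f_i$ span $H_1(\Sigma)$. The next lemma is all we need to know about $\mathbf Y$.

**Lemma 3.** *The lift of $\mathbf Y$ can be chosen so that the following hold.*

**(a)** *Periodic domains correspond bijectively to the displacements $\big((j,m+n),(j,m),(j,n)\big)$ with $j,m,n\in\mathbb Z$. Before lifting, $\mathbf Y$ has finitely many nonzero operations.*

**(b)** *Exactly one generator $\xi$ has vertical output. Its positions are $\big(e(j,m+n),e(j,m),e(j,n)\big)$.*

**(c)** *In every position of every generator, the three edges have the same column.*

**(d)** *Filling boundary 2 along slope $0$ or $-1$ gives the mapping cylinder of the identity or of $\tau$, respectively.*

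*Proof.* (a) The domains
$$w+A'+B'+C',\qquad A+A'+B+B',\qquad A+A'+C+C'$$
are periodic. They form a basis. Indeed, suppose a periodic domain vanishes on $w,B,C$. Then it vanishes on $A$, by the corner relation at $f_2\cap\beta_2$, and on $A',B',C'$, by (∗∗). The displacements now follow from (1) and (∗∗).

The periodic domains vanishing at the output are the multiples of $B+B'-C-C'$, which has both signs. So there are finitely many nonnegative domains with given end generators and output label, and hence finitely many operations.

(b) A generator with vertical output contains $f_0\cap\beta_0$ and does not occupy $b_0$. Its point on $\beta_1$ must therefore lie on $b_2$, and then its point on $\beta_2$ must lie on $b_1$. So it is unique, and both its inputs are vertical. Place it at $e(0,0)$ in all three planes and apply (a).

(c) This holds for $\xi$. By (1) and (∗∗), any domain lowers all three columns by the same amount, namely its multiplicity at $w$.

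(d) Slope $0$ caps off $b_2$ and gives $(\text{annulus})\times S^1$ with its product parametrization and framed arc. On the diagram, two destabilizations erase $f_2$ and the middle hole and join $\beta_1$ to $\beta_2$, leaving the standard diagram of the identity.

Slope $-1$ differs from this by $\pm1$ surgery on a fibre disjoint from the framed arc. So it gives the mapping cylinder of $\tau$ or $\tau^{-1}$. By (a), its periodic domains have displacements $((j,m-j),(j,m))$, so it is $\tau$. ∎

## 5. From integer slopes to rational slopes

Let $\ell$ be a line of rational slope in $[-1,0]$ that misses $\mathbb Z^2$. Define integers $h(j)$ by requiring that $\ell$ cross $e(j,h(j))$. Extend $h$ linearly over each interval $[j,j+1]$, and put
$$\phi_\ell(x,y)=(x,y+h(x)),\qquad Z_\ell=\mathbf Y\boxtimes\big(N(\gamma),N(\ell)\big).$$
The map $\phi_\ell$ is the *fractional plane shear* of [HW2].

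A generator of $Z_\ell$ has the form $g\otimes u\otimes v$, where $u\in N(\gamma)$ and $v\in N(\ell)$ lie on the input edges of the lifted generator $g$. It is placed on the output edge of $g$. Arrows from it to $g'\otimes u'\otimes v'$ come from operations of $\mathbf Y$ whose inputs are the labels of directed paths from $u$ to $u'$ and from $v$ to $v'$.

The structure $N(\ell)$ has one generator on each line $x=j$. So by Lemma 3(b), the generators of $Z_\ell$ on $e(j,m+h(j))$ are a copy of those of $N(\gamma)$ on $e(j,m)$. The same is true of $N(\phi_\ell\gamma)$, since we can tighten $\phi_\ell\gamma$ within each strip. This identifies the vertical generators of $Z_\ell$ and $N(\phi_\ell\gamma)$.

**Proposition 4.** *There is a rigid equivalence $Z_\ell\to N(\phi_\ell\gamma)$.*

*Proof.* **Step 1: slope $0$ or $-1$.** By Lemma 3(d), (Q1) and (Q3), there is a position-preserving homotopy equivalence $\Psi$ from the DA bimodule $\mathbf Y\boxtimes N(\ell)$ to a translate of $\mathbf I$ or $\mathbf T$. In these bimodules the output edge of a lifted generator determines its input edge. So by (∗), $\Psi$, its inverse and the homotopies have finitely many terms at each generator, and may be tensored with $N(\gamma)$.

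Before lifting, each of the two bimodules has exactly one generator with vertical output. Consider the terms of $\Psi$ between these two generators whose output label is an idempotent.

The term with no input chords is nonzero, because $\Psi$ remains a homotopy equivalence when all terms involving chords are discarded. In particular, the two generators have the same positions. A term with input chords would fix the output edge, and hence the input edge, which contradicts (∗).

Thus $\Psi\boxtimes\mathrm{id}_{N(\gamma)}$ is the identity on vertical edges. It is a homotopy equivalence, so it is a quasi-isomorphism on horizontal edges, and hence rigid. Up to a vertical translation, $\phi_\ell$ is the identity or $\tau$. In the first case we are done, and in the second we compose with Lemma 2.

**Step 2: any slope in $[-1,0]$.** We claim that $Z_\ell|_{S_j}$ depends on $\ell$ only through $N(\ell)|_{S_j}$.

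Let $g\otimes u\otimes v$ lie in $S_j$. If its column is $j$, then $v$ has column $j$ by Lemma 3(c). Otherwise it is vertical and lies on $x=j+1$, and then so does $v$, by Lemma 3(b). In both cases $v$ lies in $S_j$.

The graph underlying $N(\ell)$ is a line, and its part in $S_j$ is an interval. So a directed path between two generators in $S_j$ stays in $S_j$. Thus the arrows of $Z_\ell|_{S_j}$ also involve only $N(\ell)|_{S_j}$, which proves the claim.

Let $\ell_j$ be the line through the midpoints of $e(j,h(j))$ and $e(j+1,h(j+1))$. It has slope $0$ or $-1$, and in $S_j$ it crosses the same edges as $\ell$. Hence
$$Z_\ell|_{S_j}=Z_{\ell_j}|_{S_j},\qquad N(\phi_\ell\gamma)|_{S_j}=N(\phi_{\ell_j}\gamma)|_{S_j},$$
with the same identifications of vertical generators. Step 1, restricted to $S_j$, gives a rigid equivalence between these. Lemma 1 assembles these equivalences over all $j$. ∎

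## 6. Proof of the theorem

The case $p=1$ is trivial, so assume $p\ge2$. Then $q\ne0$. Let $M$ and $M'$ be the exteriors of $K$ and $K_{p,q}$, and let $\lambda',\mu'$ be the longitude and meridian of the cable.

**The decomposition.** We have $M'=M\cup X$, where the cable space $X$ is Seifert fibred over an annulus. It has one exceptional fibre, of order $p$, and its regular fibre on $\partial M$ is $p\lambda+q\mu$. In $H_1(X)$ we have
$$\lambda'=p\lambda,\qquad \mu=p\mu'.\tag{2}$$

Remove a fibred neighbourhood $V$ of the exceptional fibre. Identify the rest of $X$ with $Y$, so that $\partial M',\partial M,\partial V$ are boundaries $0,1,2$. Reflecting the circle factor if necessary, we may do this preserving orientation.

The meridian of $V$ has some slope $s$ with denominator $p$. Twisting the identification along a vertical annulus between boundaries 0 and 2 changes $s$ by any integer, so we may assume $-1<s<0$. By Lemma 3(a), the isomorphism
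$$H_1(\partial M;\mathbb R)\cong H_1(X;\mathbb R)\cong H_1(\partial M';\mathbb R)$$
is $L(x,y)=(x,y+sx)$ in these coordinates. Since $q\neq0$, neither $\lambda$ nor $\lambda'=L(p\lambda)$ is vertical.

Let $\ell$ be any line of slope $s$ missing $\mathbb Z^2$. By (Q1) and (Q2), $Z_\ell$ is equivariantly homotopy equivalent to a lift of $\widehat{CFD}(M')$. Translation by $\lambda'$ preserves $Z_\ell$, $N(\phi_\ell\gamma)$ and the identification of their vertical generators, and it permutes the strips freely. So in Proposition 4 we may choose the equivalences on one period of strips and extend them by translation. The result is a $\lambda'$-equivariant homotopy equivalence. By (Q2), the multicurve of $M'$, with its local systems, is $\phi_\ell\gamma$ up to a single overall translation.

**Standard coordinates.** Use $L$ to draw this multicurve in the plane of $\partial M$. It becomes the image of $\gamma$ under
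$$L^{-1}\phi_\ell(x,y)=(x,\ y+h(x)-sx),$$
and its punctures form the lattice $L^{-1}(\mathbb Z^2)=H_1(\partial M';\mathbb Z)$.

Taking $\ell$ to be $y=sx+\frac1{2p}$ gives $h(j)=\lfloor sj\rfloor$, and taking $y=sx+1-\frac1{2p}$ gives $h(j)=\lceil sj\rceil$. So $L^{-1}\phi_\ell$ translates each line in the fibre direction along itself. It slides each old puncture, in whichever of the two directions we choose, to the first point of the new lattice that it meets.

Now use the coordinates $\lambda=(1,0)$, $\mu=(0,1)$, and choose the leftward direction. The fibre has slope $q/p$, and by (2) the new lattice is $p\mathbb Z\times\frac1p\mathbb Z$. A line of slope $q/p$ through a point of $\mathbb Z^2$ meets this lattice exactly where $x\in p\mathbb Z$. So the map is $\boldsymbol g_{p,q}$. Passing to the basis $\lambda',\mu'$ is the map $(x,y)\mapsto(x/p,py)$. This proves the theorem up to a vertical translation.

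**The height.** The multicurve $\tilde\gamma(K)$ is $\lambda$-invariant and symmetric about $(0,\frac12)$, so it is also symmetric about $c=(\frac{p-1}2,\frac12)$. We can perform $\boldsymbol g_{p,q}$ in two stages. First slide the punctures with $kp\le x\le kp+p-1$ onto the middle line $x=kp+\frac{p-1}2$, for every $k$. This commutes with the half-turn about $c$, up to isotopy relative to the punctures. Then translate by $-\frac{p-1}2(1,\frac qp)$.

After rescaling, the centre of symmetry therefore lies on $x=0$ at height
$$\frac p2-\frac{q(p-1)}2=\frac12-\frac{(p-1)(q-1)}2 .$$
To centre the multicurve at height $\frac12$, we must raise it by $\frac{(p-1)(q-1)}2$. The resulting map is $\boldsymbol f_{p,q}$. ∎

## References

[Che] W. Chen, *Knot Floer homology of satellite knots with (1,1) patterns*, Selecta Math. 29 (2023). arXiv:1912.07914.

[CH] W. Chen and J. Hanselman, *Satellite knots and immersed Heegaard Floer homology*. arXiv:2309.12297.

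[CZZ] D. Chen, I. Zemke and H. Zhou, *L-space satellite operators and knot Floer homology*, preprint, 2024.

[Han] J. Hanselman, *Bordered Heegaard Floer homology and graph manifolds*, Algebr. Geom. Topol. 16 (2016). arXiv:1310.6696.

[HRW1] J. Hanselman, J. Rasmussen and L. Watson, *Bordered Floer homology for manifolds with torus boundary via immersed curves*, J. Amer. Math. Soc. 37 (2024). arXiv:1604.03466.

[HRW2] J. Hanselman, J. Rasmussen and L. Watson, *Heegaard Floer homology for manifolds with torus boundary: properties and examples*, Proc. Lond. Math. Soc. 125 (2022). arXiv:1810.10355.

[HW1] J. Hanselman and L. Watson, *A calculus for bordered Floer homology*, Geom. Topol. 27 (2023).

[HW2] J. Hanselman and L. Watson, *Cabling in terms of immersed curves*, Geom. Topol. 27 (2023). arXiv:1908.04397.

[LOT1] R. Lipshitz, P. Ozsváth and D. Thurston, *Bordered Heegaard Floer homology*, Mem. Amer. Math. Soc. 254 (2018).

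[LOT2] R. Lipshitz, P. Ozsváth and D. Thurston, *Bimodules in bordered Heegaard Floer homology*, Geom. Topol. 19 (2015).
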